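\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\CMI}{\operatorname{CMI}}
\newcommand{\length}{\operatorname{length}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the conformal Calabi--Yau theorem]
{A short proof of the conformal Calabi--Yau theorem for surfaces of finite genus with countably many ends}
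\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alarc\'on and Forstneri\v c proved that a domain obtained by removing countably many disjoint closed discs from a compact conformal surface is the conformal structure of a complete minimal surface in $\R^n$ bounded by disjoint Jordan curves. We give a short proof of the full theorem, including the general position statements and the nonorientable case. It rests on one explicit deformation: the Weierstrass form is multiplied by the exponential of a rapidly oscillating nilpotent skew-symmetric matrix. Riemann--Hilbert problems, exposing of boundary points and gluing of sprays are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a compact connected conformal surface without boundary, orientable or not. Let $D_0,D_1,\dots$ be pairwise disjoint closed discs in $R$, each with boundary of class $C^r$ for some $r>1$. Assume that
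\[
M=R\setminus\bigcup_j D_j
\]
is a domain, that is, a nonempty connected open set. We prove the main theorem of Alarc\'on and Forstneri\v c \cite[Theorem 1.1]{AF21}.

\begin{theorem}\label{main}
For every $n\ge3$ there is a continuous map $X:\overline M\to\R^n$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $X|_M$ is a complete conformal minimal immersion.
\item $X$ is injective on $bM=\bigcup_j bD_j$, so the $X(bD_j)$ are pairwise disjoint Jordan curves. These curves have Hausdorff dimension one.
\item If $n=4$, then $X|_M$ has only simple double points: its self-intersections are transverse and there are no triple points.
\item If $n\ge5$, then $X:\overline M\to\R^n$ is an embedding.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Jorge and Xavier \cite{JX} found a complete nonflat minimal disc in a slab of $\R^3$, Nadirashvili \cite{Na} found a bounded one, and Mart\'in and Nadirashvili \cite{MN} studied such discs with Jordan boundary. Alarc\'on and Forstneri\v c \cite{AF15} realized every bordered Riemann surface as a complete bounded minimal surface. Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL} added uniform approximation and Jordan boundaries, in all dimensions.

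The proof of Theorem \ref{main} in \cite{AF21} is an induction whose difficulty lies in a quoted result, \cite[Lemma 4.1]{ADFL}. That lemma says that a uniformly small deformation can make the intrinsic radius of a compact bordered minimal surface arbitrarily large. Its proof combines two deformations. Paths ending on certain boundary arcs are lengthened by solving Riemann--Hilbert problems for null discs, which are attached to the surface by gluing holomorphic sprays. Paths ending between the arcs are lengthened using the Mergelyan theorem for minimal surfaces and the method of exposing boundary points of Forstneri\v c and Wold \cite{FW}. General position is quoted from \cite{ADFL,AFL16}, and the nonorientable case uses separate versions of these tools from \cite{AFL20}.

This is the simplest earlier proof known to me. The same method is presented in \cite[Chapters 6--7]{AFL21} and used in the recent paper \cite{AF26}.

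\subsection*{What is new}
The contribution is the proof, and mainly the direct proof of the radius lemma in Section \ref{sec:radius}. Let $z$ be a coordinate near a boundary curve $\{|z|=1\}$, and write $2\partial X=f\,dz/z$. We choose a skew-symmetric matrix $G(z)$ with $G^3=0$ and replace $2\partial X$ by
\[
\exp\bigl(2\sqrt N z^NG\bigr)\,2\partial X
=2\partial X+2\sqrt N z^N Gf\,\frac{dz}{z}+G^2f\,d(z^{2N}).
\]
The exponential is complex orthogonal, so conformality and the immersion property are automatic. The middle term has integral $O(N^{-1/2})$, and the last term is a corrugation in a direction of our choice. This has three advantages.
\begin{itemize}
\item The corrugation enlarges the metric on a whole annulus, which every path to that boundary curve must cross. No second deformation is needed.
\item To globalize the deformation we only have to globalize the exponent. This is a linear $\bar\partial$-problem with exponentially small data.
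\item Linear problems can be symmetrized by averaging, so the same proof covers nonorientable surfaces.
\end{itemize}
Exponentials of skew-symmetric matrices also correct the periods and give general position, with no nondegeneracy assumption on $X$. Baire's theorem then replaces the induction of \cite{AF21}, and shows that the maps in Theorem \ref{main} are generic in a natural space.

Several ideas are borrowed. Pushing orthogonally to the accumulated displacement and using Pythagoras' theorem is Nadirashvili's idea \cite{Na}. The scaling $\sqrt N z^N$ appears, in spinor form on the disc, in \cite{AF15} and \cite[Lemma 3.1]{ADFL}. The matrices $\exp(\lambda G)$ are the classical Eichler transformations of a quadratic form. The use of the implicit function theorem for periods and of Sard's theorem for general position follows \cite{AF14,AFL16}. Lemma \ref{stable} is a crude form of \cite[Lemma 2.2]{AF21}. Baire's theorem is applied to minimal surfaces, in the compact-open topology, in \cite{AL24}. None of these results is assumed below.

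\section{Conventions and quoted results}

We write $x\cdot y=\sum x_ly_l$ for the complex \emph{bilinear} product on $\C^n$ and $|x|$ for the Hermitian norm. A vector $x$ is \emph{null} if $x\cdot x=0$. Equivalently, its real and imaginary parts are orthogonal and both have length $|x|/\sqrt2$. Let $\so$ be the space of complex skew-symmetric $n\times n$ matrices. If $B\in\so$, then $\exp B$ preserves the bilinear product, so it takes nonzero null vectors to nonzero null vectors.

A \emph{bordered surface} is a compact connected conformal surface $S$ with boundary $bS\neq\varnothing$, in which each boundary curve has a collar with a conformal coordinate $z$ onto an annulus $\{r_0\le|z|\le1\}$. The curve itself is $\{|z|=1\}$. Prolonging the collars embeds $S$ in an open surface $S'$. We fix a point $p_0$ in the interior $\mathring S$. A \emph{spine} is a finite graph $\Gamma\subset S$, with smooth edges lying in $\mathring S$ except possibly for their endpoints, which is a deformation retract of $S$. There is a spine contained in $\mathring S$, and every finite subset of $S$ lies in the vertex set of some spine.

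If $S$ is nonorientable, a complex-valued function or form on $S$ means a function or form $u$ on the oriented double cover with $\iota^*u=\bar u$, where $\iota$ is the antiholomorphic deck involution. Sums, products, $\exp$ and $\bar\partial$ preserve this condition, and real parts descend to $S$. Over an oriented subset, such as a collar with its coordinate $z$, these are just ordinary functions and forms. All function spaces are regarded as real vector spaces.

Let $\CMI(S)$ be the set of $C^1$ immersions $X:S\to\R^n$ that are conformal and harmonic, hence minimal, in $\mathring S$. For such $X$, the $(1,0)$-form $\phi=2\partial X$ is continuous on $S$, holomorphic in $\mathring S$, null and nowhere zero, and
\[
dX=\Re\phi,\qquad |dX|=|\phi|/\sqrt2 .
\]
Conversely, if a $(1,0)$-form has these four properties and its real part is exact, then a primitive of its real part belongs to $\CMI(S)$. We denote by $d_X$ the intrinsic distance induced by $X$ on $S$, and put
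\[
\rho(X)=d_X(p_0,bS).
\]

Besides textbook tools (the implicit function theorem and the theorems of Sard and Baire), we quote the following facts.
\begin{enumerate}[(A)]
\item \emph{Mergelyan--Bishop} \cite{Bi}. Let $K$ be a compact set with empty interior in an open Riemann surface, whose complement has no relatively compact component. Then every continuous function on $K$ is a uniform limit of functions holomorphic on the surface. This applies to a spine in $S'$.
\item \emph{The Cauchy--Green operator} of the Behnke--Stein kernel \cite{BS}. For every smooth $(0,1)$-form $\alpha$ with compact support in $\mathring S$ there is a continuous $u$ on $S$ with $\bar\partial u=\alpha$ in $\mathring S$ and $\sup|u|\le C\sup|\alpha|$. The constant $C$ depends only on $S$ and on the metric used to measure $\alpha$.
\item \emph{Kellogg--Warschawski} \cite[Theorems 3.5 and 3.6]{Po}. The Riemann map of a Jordan domain with $C^r$ boundary, $r>1$, extends to a $C^1$ diffeomorphism of the closures.
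\item \emph{Sierpi\'nski} \cite{Si}. A compact connected metric space is not a countable union of pairwise disjoint closed sets of which at least two are nonempty.
\item \emph{A starting map.} Every open conformal surface admits some conformal minimal immersion into $\R^3$. In the orientable case take a holomorphic immersion into $\C\subset\R^3$ \cite{GN}. For the nonorientable case see \cite{AL15}. No further property of this map is used.
\end{enumerate}
Facts (A) and (B) also hold for nonorientable $S$: apply them on the double cover, and replace the resulting function $u$ by $\frac12(u+\overline{\iota^*u})$. From now on we do not distinguish between the two cases.

\section{Correcting periods}\label{sec:periods}

Fix $X\in\CMI(S)$ and let $\phi=2\partial X$. Let $\cB$ be the space of continuous maps $S\to\so$ that are holomorphic in $\mathring S$.

\begin{lemma}\label{onto}
Let $\Gamma$ be a spine with oriented edges $\sigma_1,\dots,\sigma_m$. The linear map
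\[
\cB\to(\R^n)^m,\qquad B\mapsto\Bigl(\Re\int_{\sigma_l}B\phi\Bigr)_{l=1}^m
\]
is surjective.
\end{lemma}

\begin{proof}
Suppose that $c_l\in\R^n$ and $\sum_l c_l\cdot\Re\int_{\sigma_l}B\phi=0$ for all $B\in\cB$. By (A) this holds for all continuous $B:\Gamma\to\so$. Let $g\ne0$ be the value of $\phi$ on a tangent vector of $\sigma_l$ at an interior point of that edge. Concentrating $B$ near this point gives $\Re(c_l\cdot Bg)=0$ for every matrix $B\in\so$. Hence $c_l\wedge g=0$, so $c_l$ is a complex multiple of $g$. Thus $c_l$ is both real and null, and $c_l=0$.
\end{proof}

Now fix a spine $\Gamma\subset\mathring S$, and let $\cC$ be the Banach space of continuous maps $\Gamma\to\so$. We regard elements of $\cB$ as elements of $\cC$ by restriction.

\begin{lemma}\label{periods}
There are a finite-dimensional subspace $V\subset\cB$ and a smooth map $E$ from a neighbourhood of $0$ in $\cC$ to $V$, with $E(0)=0$, such that the following hold for $B\in\cB$.
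\begin{enumerate}[\rm(i)]
\item If $B$ is small enough on $\Gamma$, there is $X^B\in\CMI(S)$ with $X^B(p_0)=X(p_0)$ and
\[
2\partial X^B=\exp\bigl(B+E(B)\bigr)\phi .
\]
\item If $\Re(B\phi)$ is exact, then $dE_0(B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B\in\cC$ let $P(B)\in H^1(\Gamma;\R^n)=H^1(S;\R^n)$ be given by the periods of $\Re(\exp(B)\phi)$ on the cycles of $\Gamma$. The map $P$ is smooth, $P(0)=0$, and $dP_0(B)$ is given by the periods of $\Re(B\phi)$. By Lemma \ref{onto}, $dP_0$ maps some subspace $V\subset\cB$ isomorphically onto $H^1(\Gamma;\R^n)$. The implicit function theorem gives $E$ with $P(B+E(B))=0$, which proves (i). Differentiating gives $dP_0(dE_0(B))=-dP_0(B)$, which proves (ii).
\end{proof}

It is important that $B$ may be very large away from $\Gamma$.

\section{Increasing the intrinsic radius}\label{sec:radius}

We first choose the matrix $G$. Let $\T\subset\C$ be the unit circle.

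\begin{lemma}\label{matrix}
Let $f:\T\to\C^n\setminus\{0\}$ and $v:\T\to\R^n$ be continuous, with $f$ null, and let $\eps>0$. There is a holomorphic map $G$ from a neighbourhood of $\T$ to $\so$ such that $G^3=0$ and $\Theta=G^2f$ satisfies
\begin{equation}\label{Theta}
\eps/2<|\Theta|<\eps,\qquad |v\cdot\Theta|<\eps^2\qquad\text{on }\T.
\end{equation}
\end{lemma}

\begin{proof}
Approximate $f\cdot v:\T\to\C$ by a nowhere vanishing function $g$, namely a smooth approximation plus a small generic constant. If the approximation is close enough, the real vector field
\[
w=v+2|f|^{-2}\Re\bigl((g-f\cdot v)\bar f\,\bigr)
\]
satisfies $|w-v|<\eps$. Since $f$ is null, $f\cdot w=g\neq0$.

Put $e_3=w/|w|$. The vector $h=f/(f\cdot e_3)$ is null, so $h=\kappa(b+\ii e_1)$ with $\kappa>0$ and with $b,e_1$ real and orthonormal. From $h\cdot e_3=1$ we get $e_1\cdot e_3=0$ and $b\cdot e_3>0$. The bundle $\{e_1,e_3\}^\perp$ over $\T$ is orientable and has rank $n-2\ge1$, so it has a continuous unit section $e_2$. Put $\theta=e_1+\ii e_2$. Since $b\cdot e_3>0$, we have $b\ne-e_2$, and therefore
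\[
h\cdot\theta=\ii\kappa(1+b\cdot e_2)\ne0 .
\]
Thus $f\cdot\theta$ has no zeros.

For a continuous function $a>0$ define $G:\T\to\so$ by
\begin{equation}\label{G}
Gx=a\bigl((x\cdot\theta)e_3-(x\cdot e_3)\theta\bigr).
\end{equation}
Orthonormality gives $G\theta=0$ and $Ge_3=-a\theta$. Hence $G^2x=-a^2(x\cdot\theta)\theta$ and $G^3=0$. Choose $a$ so that $\Theta=G^2f$ has length $3\eps/4$. As $w\cdot\theta=0$, we get $|v\cdot\Theta|=|(v-w)\cdot\Theta|<\eps^2$.

Finally, approximate $a,e_1,e_2,e_3$ by real trigonometric polynomials, apply the Gram--Schmidt process to the frame, and define $G$ again by \eqref{G}. The strict inequalities \eqref{Theta} persist. Now $G$ is real analytic, so it extends holomorphically to an annulus around $\T$. The identities $G^{\mathsf T}=-G$ and $G^3=0$ extend with it.
\end{proof}

\begin{proposition}\label{step}
Let $X\in\CMI(S)$, let $F:bS\to\R^n$ be continuous, and let $\eps>0$. There is $Y\in\CMI(S)$ with
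\[
|Y-F|^2\le|X-F|^2+4\eps^2\ \text{ on }bS,
\qquad \rho(Y)\ge\rho(X)+\eps/7 .
\]
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:periods}. On each boundary collar write $\phi=f\,dz/z$, and apply Lemma \ref{matrix} with $v=X-F$. Choose $r_0<1$ so close to $1$ that the collars $\{r_0\le|z|\le1\}$ are disjoint, miss $\Gamma$, and lie in the domain of $G$, and that $\Theta=G^2f$ satisfies $|\Theta|>\eps/2$ on them. Fix $s\in(r_0,1)$ and a smooth function $\chi:S\to[0,1]$ that is supported in the sets $\{r_0<|z|\le1\}$ and equals $1$ where $|z|\ge s$. All these data stay fixed as the integer $N$ tends to infinity.

\smallskip
\emph{The deformation.} Put $H_N=2\sqrt N\,\chi z^NG$ on the collars and $H_N=0$ elsewhere. Then
\[
\bar\partial H_N=2\sqrt N\,z^NG\,\bar\partial\chi=O(\sqrt N s^N).
\]
Apply (B) to the entries above the diagonal and subtract the resulting skew-symmetric matrix from $H_N$. This gives $B_N\in\cB$ with $B_N=H_N+O(\sqrt Ns^N)$ on $S$. Since $H_N=0$ on $\Gamma$, Lemma \ref{periods} applies for large $N$. Since $E$ is smooth and $V$ is finite-dimensional, $E(B_N)=O(\sqrt Ns^N)$ on all of $S$. So $Y_N=X^{B_N}\in\CMI(S)$ satisfies
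\[
\phi_N:=2\partial Y_N=\exp(H_N+W_N)\phi,\qquad W_N=O(\sqrt Ns^N).
\]
We have $\|H_N\|\le C\sqrt N$, and hence
\[
\|\exp(H_N+W_N)-\exp H_N\|\le\|W_N\|\,e^{\|H_N\|+\|W_N\|}
=O\bigl(\sqrt Ns^Ne^{C\sqrt N}\bigr)\longrightarrow0 .
\]
Moreover $\exp H_N=I+H_N+\frac12H_N^2$, because $G^3=0$. Therefore
\begin{equation}\label{key}
\phi_N=\phi+\Bigl(2\sqrt N\,\chi z^NGf+2N\chi^2z^{2N}\Theta\Bigr)\frac{dz}z+o(1)
\quad\text{uniformly on }S .
\end{equation}
In particular, $Y_N\to X$ in $C^1$ on compact subsets of $\mathring S$.

\smallskip
\emph{The displacement.} For $|\zeta|=1$, integrate \eqref{key} along the segment $z=t\zeta$, $s\le t\le1$. The term containing $Gf$ contributes
\[
O\Bigl(\sqrt N\int_0^1t^{N-1}dt\Bigr)=O(N^{-1/2}).
\]
The term containing $\Theta$ contributes
\[
\zeta^{2N}\int_s^1\Theta(t\zeta)\,d(t^{2N})=\zeta^{2N}\Theta(\zeta)+o(1).
\]
This is uniform in $\zeta$, because $\Theta$ is uniformly continuous and the measures $d(t^{2N})$ tend to the unit mass at $t=1$. Since $Y_N\to X$ on $\{|z|=s\}$, we obtain
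\[
Y_N-F=v+\Re(z^{2N}\Theta)+o(1)\quad\text{uniformly on }bS .
\]
By \eqref{Theta},
\[
|Y_N-F|^2\le|v|^2+2|v\cdot\Theta|+|\Theta|^2+o(1)\le|v|^2+3\eps^2+o(1).
\]

\smallskip
\emph{The radius.} Let $A_N$ be the union of the thin annuli $\{\frac12\le|z|^{2N}\le1\}$. For large $N$ we have $\chi=1$ and $|d(z^{2N})|\ge N|dz/z|$ on $A_N$. There \eqref{key} reads
\[
\phi_N=\bigl(\Theta+O(N^{-1/2})\bigr)\,d(z^{2N}).
\]
Since $|\Theta|>\eps/2$ and $2\sqrt2<3$, it follows that $|dY_N|\ge\frac\eps3|d(z^{2N})|$ on $A_N$ for large $N$. Thus every arc crossing one of these annuli has $Y_N$-length at least $\eps/6$.

Fix $0<\eta<\rho(X)$ and let $K=\{p\in S:d_X(p,bS)\ge\eta\}$. For large $N$ this compact set misses $A_N$. Every path from $p_0$ to $bS$ has an initial arc in $K$ of $X$-length at least $\rho(X)-\eta$, and later it crosses one of the annuli. Since $Y_N\to X$ in $C^1$ on $K$,
\[
\liminf_{N\to\infty}\rho(Y_N)\ge\rho(X)-\eta+\eps/6 .
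\]
Take $\eta<\eps/42$ and $Y=Y_N$ with $N$ large.
\end{proof}

\begin{corollary}\label{radius}
Every $X\in\CMI(S)$ is a uniform limit on $S$ of maps $X_m\in\CMI(S)$ with $\rho(X_m)\to\infty$.
\end{corollary}

\begin{proof}
Starting from $X$, apply Proposition \ref{step} $m$ times, always with the same $F=X|_{bS}$ and $\eps=m^{-3/4}$. The resulting map $X_m$ satisfies
\[
\rho(X_m)\ge m\eps/7=m^{1/4}/7,\qquad |X_m-X|^2\le4m\eps^2=4m^{-1/2}\ \text{ on }bS .
\]
By the maximum principle the second inequality holds on all of $S$.
\end{proof}

\section{Stability and general position}

\begin{lemma}\label{stable}
For every $X\in\CMI(S)$ there is $\eta>0$ with the following property. Let $\gamma:[0,1)\to S$ be a path from $p_0$ with a cluster point in $bS$ as $t\to1$. Let $Y$ be a continuous map from the image of $\gamma$ to $\R^n$ with $|Y-X|<\eta$. Then $\length(Y\circ\gamma)\ge\rho(X)/8$.
\end{lemma}

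\begin{proof}
Cover $S$ by finitely many convex charts in each of which $|dX(\xi)-L\xi|\le\frac13|L\xi|$ for all $\xi$, with a constant linear map $L$. In such a chart,
\[
|X(p)-X(q)|\ge\tfrac23|L(p-q)|\ge\tfrac12d_X(p,q).
\]
Choose an integer $m$ so large that any two points at $d_X$-distance $\delta=\rho(X)/(2m)$ lie in a common chart, and put $\eta=\delta/8$.

Let $t_0=0$. For $l=1,\dots,m$, let $t_l$ be the first time after $t_{l-1}$ at which $\gamma$ is at $d_X$-distance $\delta$ from $\gamma(t_{l-1})$. This time exists because $d_X(\gamma(t_{l-1}),bS)\ge\rho(X)-(m-1)\delta>\delta$. Then
\[
\length(Y\circ\gamma)\ge\sum_{l=1}^m\bigl|Y(\gamma(t_l))-Y(\gamma(t_{l-1}))\bigr|
\ge m\Bigl(\frac\delta2-2\eta\Bigr)=\frac{\rho(X)}8 .\qedhere
\]
\end{proof}

For $k\ge2$ and $Y:S\to\R^n$ define $\Delta Y:S^k\to\R^{n(k-1)}$ by
\[
\Delta Y(p_1,\dots,p_k)=\bigl(Y(p_2)-Y(p_1),\dots,Y(p_k)-Y(p_1)\bigr).
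\]
A \emph{face} of $S^k$ is a product of $k$ factors, each equal to $\mathring S$ or $bS$.

\begin{lemma}\label{general}
Let $Q\subset S^k$ be a compact set of $k$-tuples of distinct points. Every $X\in\CMI(S)$ is a uniform limit of maps $Y\in\CMI(S)$ such that, for each face $W$ with $\dim W\le n(k-1)$, the map $\Delta Y|_W$ is a submersion at all its zeros in $Q\cap W$. In particular, there are no such zeros if $\dim W<n(k-1)$.
\end{lemma}

\begin{proof}
Let $\cT$ be the space of those $B\in\cB$ for which $\Re(B\phi)$ is exact, and let $u_B$ be the primitive vanishing at $p_0$. By Lemma \ref{periods}(ii), $\frac{d}{dt}\big|_{t=0}X^{tB}=u_B$ for $B\in\cT$.

Given $p=(p_1,\dots,p_k)\in Q$, take a spine with $p_1,\dots,p_k$ among its vertices, and let $u$ be any map from the vertices to $\R^n$. Lemma \ref{onto} gives $B\in\cB$ such that the integral of $\Re(B\phi)$ along each edge is the increment of $u$. Then $B\in\cT$, and $u_B-u$ is constant on the vertices. So $B\mapsto\Delta u_B(p)$ maps $\cT$ onto $\R^{n(k-1)}$. By compactness, one finite-dimensional subspace $T\subset\cT$ has this property for all $p\in Q$.

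It follows that the $C^1$ map $\Phi(B,p)=\Delta X^B(p)$ is a submersion in the variable $B$ on $T_0\times Q_0$, for some open neighbourhoods $T_0$ of $0$ in $T$ and $Q_0$ of $Q$ in $S^k$. If $\dim W\le n(k-1)$, the zero set of $\Phi$ in $T_0\times(Q_0\cap W)$ is a $C^1$ manifold of dimension at most $\dim T$. In these dimensions Sard's theorem holds for $C^1$ maps. So almost every $B\in T_0$ is a regular value of the projection of this manifold to $T_0$, for each of the finitely many faces in question. For such $B$, zero is a regular value of $\Phi(B,\cdot)$ on $Q_0\cap W$. Take $Y=X^B$ with such a $B$ close to $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $p_0\in M$ and put $S_j=R\setminus\bigcup_{l\le j}\mathring D_l$. Each $D_l$ has a neighbourhood conformal to a plane domain. The Riemann map of the complement of $D_l$ in the Riemann sphere then provides a collar coordinate along $bD_l$. By (C), this coordinate is $C^1$-compatible with the charts of $R$. Hence $S_j$ is a bordered surface, and restriction maps $\CMI(S_j)$ into $\CMI(S_l)$ for $l\ge j$. (If there are only finitely many discs, let the sequence $S_j$ be eventually constant.)

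Clearly $\overline M\subset S_j$ for all $j$, and $bM\subset\bigcup_l bD_l$. Conversely, suppose that a point of $bD_l$ is not in $\overline M$. Then a small closed disc around it is covered by the $D_j$ and meets at least two of them, contrary to (D). Thus
\[
bM=\bigcup_l bD_l=\bigcup_j bS_j,\qquad bS_0\subset bS_1\subset\cdots .
\]

Let $\cA$ be the set of restrictions to $\overline M$ of maps in $\bigcup_j\CMI(S_j)$. It is nonempty by (E), applied to $R$ with an interior point of $D_0$ removed. Let $\cX$ be the closure of $\cA$ in $C(\overline M,\R^n)$, a nonempty complete metric space. Every $X\in\cX$ is harmonic in $M$ with $\partial X$ null. Convergence in $\cX$ implies $C^1$ convergence on compact subsets of $M$.

Exhaust $M$ by compact sets $K_1\subset K_2\subset\cdots$ and fix a distance function on $R$. Call a tuple of points \emph{$j$-separated} if their mutual distances are at least $1/j$. For each $j\ge1$ consider the following conditions on $X\in\cX$.
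\begin{enumerate}[(1)]
\item $dX$ is injective at every point of $K_j$.
\item For all $Y$ in some neighbourhood of $X$ in $\cX$, every path $\gamma:[0,1)\to M$ from $p_0$ with a cluster point in $bS_j$ satisfies $\length(Y\circ\gamma)\ge j$.
\item $X(p)\ne X(q)$ for all $j$-separated $p,q\in bS_j$.
\item $X(bS_j)$ is covered by finitely many open balls whose radii $r_\nu$ satisfy $\sum r_\nu^{1+1/j}<1/j$.
\item (For $n=4$.) No $j$-separated triple in $K_j$ is mapped to a single point.
\item (For $n=4$.) If $p,q\in K_j$ are $j$-separated and $X(p)=X(q)$, then the images of $dX_p$ and $dX_q$ span $\R^4$.
\item (For $n\ge5$.) $X(p)\ne X(q)$ for all $j$-separated $p,q\in\overline M$.
\end{enumerate}
Each condition defines an open subset of $\cX$. This holds for (2) by definition and for the others by compactness.

Each of these sets is also dense. To see this, it suffices to approximate an element of $\cA$, which we may regard as a map $X\in\CMI(S_l)$ with $l\ge j$. This map already satisfies (1). It also satisfies (4), since $X(bS_j)$ consists of finitely many rectifiable curves. For (2), use Corollary \ref{radius} on $S_l$ to make the intrinsic radius at least $8j$, and apply Lemma \ref{stable}, noting that $bS_j\subset bS_l$. For the remaining conditions apply Lemma \ref{general} on $S=S_l$, with $Q$ the set of $j$-separated $k$-tuples:
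\[
\begin{array}{c|c|c|c}
\text{condition}&k&\text{faces }W&\dim W\text{ and }n(k-1)\\ \hline
(3)&2&bS\times bS&2<n\\
(5)&3&\mathring S\times\mathring S\times\mathring S&6<8\\
(6)&2&\mathring S\times\mathring S&4=4\\
(7)&2&\text{all}&\dim W\le4<n
\end{array}
\]

By Baire's theorem, the maps satisfying all these conditions for all $j$ form a dense $G_\delta$ subset of $\cX$. Let $X$ be one of them. By (1), $X|_M$ is a conformal minimal immersion. A divergent path in $M$ from $p_0$ has a cluster point in $bM$, and this point lies in $bS_j$ for all large $j$. By (2), the image of the path has infinite length. This proves (a).

By (3), $X$ is injective on $bM$. By (4), each Jordan curve $X(bD_l)$ has zero $\alpha$-dimensional Hausdorff measure for every $\alpha>1$, so it has dimension one. This proves (b). Conditions (5) and (6) give (c). Condition (7) and the compactness of $\overline M$ give (d). \qed

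\begin{remark}
The proof shows that every $X_0\in\CMI(S_j)$ is a uniform limit on $\overline M$ of maps as in Theorem \ref{main}. If $R$ is orientable and $X_0$ is nonflat, one can also keep the flux of $X_0$, that is, the imaginary periods of $2\partial X_0$.

Indeed, for nonflat $X$, Lemma \ref{onto} holds without taking real parts, with target $(\C^n)^m$. For if $0\ne c_l\in\C^n$ and $c_l\wedge\phi=0$ along an edge, then $c_l\wedge\phi=0$ everywhere, and $X$ is flat. In Lemma \ref{periods} we may therefore let $P(B)$ be the complex periods of $(\exp B-I)\phi$, and require $B\phi$ to be exact in part (ii) and in the definition of $\cT$. Then every $X^B$ has the flux of $X$. The maps $X^B$ used above can be taken arbitrarily close to $X$ on compact subsets of $\mathring S$, so they remain nonflat. It now suffices to let $\cA$ consist of the restrictions of nonflat maps in $\CMI(S_l)$, $l\ge j$, with the flux of $X_0|_{S_l}$.

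In particular, $X$ can be chosen with vanishing flux, as in \cite{AF21}: take for $X_0$ a holomorphic immersion into $\C$ followed by Enneper's surface.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADFL} A. Alarc\'on, B. Drinovec Drnov\v sek, F. Forstneri\v c and F. J. L\'opez, \emph{Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves}, Proc. Lond. Math. Soc. (3) 111 (2015), 851--886.

\bibitem{AF14} A. Alarc\'on and F. Forstneri\v c, \emph{Null curves and directed immersions of open Riemann surfaces}, Invent. Math. 196 (2014), 733--771.

\bibitem{AF15} A. Alarc\'on and F. Forstneri\v c, \emph{The Calabi--Yau problem, null curves, and Bryant surfaces}, Math. Ann. 363 (2015), 913--951.

\bibitem{AF21} A. Alarc\'on and F. Forstneri\v c, \emph{The Calabi--Yau problem for Riemann surfaces with finite genus and countably many ends}, Rev. Mat. Iberoam. 37 (2021), 1399--1412; arXiv:1904.08015.

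\bibitem{AF26} A. Alarc\'on and F. Forstneri\v c, \emph{The Calabi--Yau and Sullivan conjectures for minimal surfaces with symmetries}, arXiv:2610.31847 (2026).

\bibitem{AFL16} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, \emph{Embedded minimal surfaces in $\R^n$}, Math. Z. 283 (2016), 1--24.

\bibitem{AFL20} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, \emph{New complex analytic methods in the study of non-orientable minimal surfaces in $\R^n$}, Mem. Amer. Math. Soc. 264 (2020), no. 1283.

\bibitem{AFL21} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, \emph{Minimal Surfaces from a Complex Analytic Viewpoint}, Springer, 2021.

\bibitem{AL15} A. Alarc\'on and F. J. L\'opez, \emph{Approximation theory for nonorientable minimal surfaces and applications}, Geom. Topol. 19 (2015), 1015--1062.

\bibitem{AL24} A. Alarc\'on and F. J. L\'opez, \emph{Generic properties of minimal surfaces}, arXiv:2412.11563 (2024).

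\bibitem{BS} H. Behnke and K. Stein, \emph{Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen}, Math. Ann. 120 (1949), 430--461.

\bibitem{Bi} E. Bishop, \emph{Subalgebras of functions on a Riemann surface}, Pacific J. Math. 8 (1958), 29--50.

\bibitem{FW} F. Forstneri\v c and E. F. Wold, \emph{Bordered Riemann surfaces in $\C^2$}, J. Math. Pures Appl. (9) 91 (2009), 100--114.

\bibitem{GN} R. C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967), 103--108.

\bibitem{JX} L. P. Jorge and F. Xavier, \emph{A complete minimal surface in $\R^3$ between two parallel planes}, Ann. of Math. (2) 112 (1980), 203--206.

\bibitem{MN} F. Mart\'in and N. Nadirashvili, \emph{A Jordan curve spanned by a complete minimal surface}, Arch. Ration. Mech. Anal. 184 (2007), 285--301.

\bibitem{Na} N. Nadirashvili, \emph{Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces}, Invent. Math. 126 (1996), 457--465.

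\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Si} W. Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. 13 (1918), 300--303.

\end{thebibliography}

\end{document}
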